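\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inv}[theorem]{Invariant}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\In}{\mathrm{In}}

\title{Orienting Fully Dynamic Graphs with Stacks:\\ A Short Proof of the Worst-Case Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of a sparse graph can be directed so that every vertex has small out-degree.
Kopelowitz, Krauthgamer, Porat and Solomon showed how to maintain such an orientation under edge insertions and deletions, deterministically and with worst-case time bounds.
For an $n$-vertex graph of arboricity at most $\alpha$ and any $\beta>1$, they obtain out-degree $\Delta\le\beta\alpha+\log_\beta n$, insertion time $O(\beta\alpha\Delta)$ and deletion time $O(\Delta)$.

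We give a short, self-contained proof of this theorem, including its dependence on the current arboricity.
Each vertex keeps its outgoing edges in a stack, each edge satisfies one inequality, and each update is a single loop.
The spectrum-valid block partitions, the list rotations and the heap-like data structure of the original proof are not needed.
\end{abstract}

\section{Introduction}

An \emph{orientation} of an undirected graph $G=(V,E)$ hands each edge to one of its endpoints, called its tail.
If no vertex receives many edges, then many local tasks become cheap.
For example, one can test whether two vertices are adjacent by reading their outgoing edges.

\paragraph{Dynamic Graphs.}
We consider a graph on a fixed set of $n\ge2$ vertices that starts with no edges and changes by one insertion or deletion at a time.
After an update the algorithm may \emph{flip} (reverse) some edges.
It should keep the maximum out-degree $\Delta$ small, and spend little time on every single update.

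\paragraph{Arboricity.}
Write $E(U)$ for the set of edges with both endpoints in $U$.
The \emph{arboricity} $\alpha(G)$ is the least integer $a\ge1$ such that $|E(U)|\le a(|U|-1)$ for every nonempty $U\subseteq V$.
We use nothing about it beyond this definition.
Throughout, $\alpha(G)$ refers to the current graph, and $\alpha$ to an upper bound that holds at all times.

\subsection{Main Result}

We reprove the main theorem of Kopelowitz, Krauthgamer, Porat and Solomon~\cite[Theorem~4.8]{KKPS14}.
Given $\alpha$ and $\beta>1$, a deterministic algorithm achieves
\begin{itemize}[noitemsep]
\item out-degree $\Delta\le\beta\cdot\alpha(G)+\log_\beta n$,
\item worst-case time $O(\beta\alpha\Delta)$ per insertion and $O(\Delta)$ per deletion, and
\item at most $\Delta+1$ flips per update.
\end{itemize}
The same proof gives their parameter-free result~\cite[Theorem~3.9]{KKPS14}, in which the out-degree bound holds for all $\beta>1$ at once and an insertion takes $O(\Delta^2)$ time.
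Both are cases of Theorem~\ref{thm:main}.

\subsection{Comparison with Previous Work}

Brodal and Fagerberg~\cite{BF99} introduced the problem and proved amortized bounds, which have recently been improved~\cite{HW26,DENS26}.
The first nontrivial worst-case bounds are those of~\cite{KKPS14}.
We keep two ideas from that paper.
One is to repair an update by flipping a path along which the out-degrees are monotone.
The other is that $\Delta$ is small if every vertex has about $\beta\alpha$ out-neighbors whose out-degree is nearly as large as its own.

The other close predecessor is the worst-case algorithm of He, Tang and Zeh~\cite{HTZ14}.
It orders the out-neighbors of each vertex so that the $i$-th has out-degree at least $i-1$, which gives the weaker bound $\Delta=O(\alpha\log n)$.
Our invariant has a parameter $\gamma$.
Setting $\gamma=0$ would give their condition, and $\gamma=\infty$ gives the condition of~\cite{KKPS14} that all edges are valid.
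The point of this paper is that the intermediate values prove the full theorem directly.

Later worst-case results offer different trade-offs.
The greedy algorithm of Berglin and Brodal~\cite{BB20} is very simple to state, and attains out-degree $O(\alpha+\log n)$ with $O(\log n)$ flips per update.
It is analyzed by comparison with an offline sequence of orientations, and better offline sequences are constructed in~\cite{DENS26}.
The resulting out-degree bounds depend on $\alpha$ rather than $\alpha(G)$ and are at least of order $\log n$, whereas the theorem above reaches $O(\log n/\log\log n)$ for constant arboricity.
Sawlani and Wang~\cite{SW20} and Chekuri et al.~\cite{CCH24} use relaxed invariants and lazily refreshed degree estimates.
Their update times are polylogarithmic for every arboricity, but their worst-case bounds exceed $O(\log n)$ when it is constant.
Our counting argument follows theirs in using sets defined by degree thresholds.

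\subsection{Our Techniques}

An edge $u\to v$ is called \emph{valid} in~\cite{KKPS14} if the out-degree of $u$ exceeds that of $v$ by at most one.
One would like to keep $\gamma\approx\beta\alpha$ valid outgoing edges at each vertex, and to inspect only these during an insertion.
The obstacle is that when one of them is deleted, there may be no valid edge to take its place.
The solution of~\cite{KKPS14} divides the outgoing edges into blocks with increasing slack.
Since slack is measured from the current out-degree of the tail, the blocks are rotated whenever that degree grows.
In addition, each vertex has a heap-like structure that tracks the out-degrees of its in-neighbors.

We put the outgoing edges in a stack and keep the top $\gamma$ of them valid.
When an edge sinks below this window, we \emph{freeze} the requirement that it places on its head.
Further growth of the stack does not concern this edge.
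By the time it returns to the window, the stack has shrunk back, and the frozen requirement says that the edge is valid again.
So the replacement for a deleted edge is simply the next edge in the stack.

The heap disappears too.
Each vertex files its incoming edges by the requirement that they place on it, and then all edges that prevent its out-degree from dropping lie in one known list.

\subsection{Preliminaries}

Each vertex $u$ owns a stack of \emph{slots}, numbered $1,\dots,d(u)$ from bottom to top.
Placing an edge $\{u,v\}$ in a slot of $u$ orients it as $u\to v$.
Between updates, every edge lies in one slot and every slot holds one edge, so $d(u)$ is the out-degree of $u$.
During an insertion one edge has no slot, and during a deletion one slot is empty.
We let $d(u)$ always count \emph{slots}, so moving edges does not change it.

In bounds on the cost of an update, $\Delta$ is the value of $\max_u d(u)$ after that update, and we read $\Delta$ as $\Delta+1$ inside $O(\cdot)$.

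\section{An Invariant for Bounding the Largest Out-degree}

Fix $\gamma\in\{1,2,\dots\}\cup\{\infty\}$.
The \emph{window} of $u$ consists of its slots $i>d(u)-\gamma$, that is, its top $\min\{\gamma,d(u)\}$ slots.
The \emph{level} of slot $i$ of $u$, and of an edge lying in it, is
\[
  \ell(u,i)=\min\{d(u),\ i+\gamma\}.
\]

\begin{inv}\label{inv}
Every edge $u\to v$ that lies in a slot has level at most $d(v)+1$.
\end{inv}

Three facts can be read off the formula for $\ell$.

\begin{obs}\label{obs}
For every vertex $u$:
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item Slots in the window have level $d(u)$. The other slots keep their levels when $d(u)$ increases.
\item No level exceeds $d(u)$. So if $d(u)\le d(v)$, then $u\to v$ obeys the invariant in any slot of $u$.
\item Decreasing $i$ or $d(u)$ does not increase $\ell(u,i)$.
\end{enumerate}
\end{obs}

\begin{theorem}\label{thm:degree}
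If Invariant~\ref{inv} holds between updates, then $\Delta<\beta\cdot\alpha(G)+\log_\beta n$ for every $\beta>1$ with $\beta\cdot\alpha(G)\le\gamma$.
\end{theorem}

\begin{proof}
Let $g=\lceil\beta\cdot\alpha(G)\rceil\le\gamma$.
It suffices to show that $\Delta\le g-1+\log_\beta n$, so assume $\Delta\ge g$.
Let $V_k=\{u: d(u)\ge k\}$.
If $k\ge g$ and $u\in V_k$, then the top $g$ edges of $u$ have level $d(u)\ge k$, so by the invariant their heads lie in $V_{k-1}$.
Hence
\[
  g\,|V_k|\ \le\ |E(V_{k-1})|\ \le\ \alpha(G)\,|V_{k-1}|,
\]
which gives $|V_{k-1}|\ge\beta|V_k|$.
Applying this for $k=\Delta,\dots,g$, starting from $|V_\Delta|\ge1$, we get $n\ge|V_{g-1}|\ge\beta^{\Delta-g+1}$.
\end{proof}

\section{Worst-case Algorithm}

Each vertex $v$ stores two arrays.
The first holds its slots.
The second holds, for $1\le k\le d(v)+1$, a pointer to a doubly linked list $\In(v,k)$ of the edges of level $k$ that enter $v$.
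By Invariant~\ref{inv}, no other values of $k$ occur.
Each edge records its endpoints, its slot and its position in its list.

Moving an edge into or out of a slot, together with the list update, takes $O(1)$ time.
To add or remove a top slot of $u$, we copy the two arrays of $u$ to arrays of the new size and refile the outgoing edges of $u$ under their new levels.
This takes $O(\Delta)$ time and happens once per update.
The space is $O(n+|E|)$ words.
Initially there are no slots, and the invariant holds vacuously.

\subsection{Insertions}

The edge without a slot is offered to its endpoint $u$ with the shorter stack.
If the window of $u$ contains an edge to a vertex with a still shorter stack, that edge gives up its slot, and we continue with it.
Otherwise $u$ opens a new slot.
See Algorithm~\ref{alg:insert}.

\begin{algorithm}[ht]
\caption{{\sf Insert}$(u,v)$, with the endpoints named so that $d(u)\le d(v)$}\label{alg:insert}
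\begin{algorithmic}[1]
\WHILE{the window of $u$ holds an edge $u\to w$ with $d(w)<d(u)$}
  \STATE take $u\to w$ out of its slot, and put $u\to v$ there
  \STATE $(u,v)\leftarrow(w,u)$
\ENDWHILE
\STATE add a slot on top of the stack of $u$, and put $u\to v$ there
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness and Runtime Analysis.}
Note that the values $d(\cdot)$ stay fixed until line~4.

\begin{lemma}\label{lem:insert}
{\sf Insert} preserves Invariant~\ref{inv}, flips at most $\Delta$ edges, and takes $O(\min\{\gamma,\Delta\}\cdot\Delta)$ time.
\end{lemma}

\begin{proof}
Line~3 preserves the inequality $d(u)\le d(v)$, so line~2 preserves the invariant by Observation~\ref{obs}(b).
Suppose that line~4 raises $d(u)$ from $k$ to $k+1$.
This only relaxes the condition on edges entering $u$.
By Observation~\ref{obs}(a), the only edges that get a new level are $u\to v$ and those in the old window of $u$, and that level is at most $k+1$.
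Their heads all have at least $k$ slots, because $d(v)\ge k$ and the test in line~1 has failed.
So the invariant holds.

Each iteration flips one edge and moves to a vertex with smaller $d(\cdot)$, so there are at most $\Delta$ iterations.
Each test reads at most $\min\{\gamma,\Delta\}$ slots, and line~4 takes $O(\Delta)$ time.
\end{proof}

\subsection{Deletions}

A deletion leaves an empty slot at some vertex $u$.
The only edges that prevent $u$ from giving up a slot are the incoming edges of level $d(u)+1$.
If there is one, we flip it into the empty slot and continue at its former tail.
See Algorithm~\ref{alg:delete}.

\begin{algorithm}[ht]
\caption{{\sf Delete}$(u,v)$, with the endpoints named so that the edge is $u\to v$}\label{alg:delete}
\begin{algorithmic}[1]
\STATE take $u\to v$ out of its slot and discard it
\WHILE{$\In(u,d(u)+1)$ contains an edge $w\to u$}
  \STATE move this edge to the empty slot of $u$, where it becomes $u\to w$
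  \STATE $u\leftarrow w$
\ENDWHILE
\STATE if the top slot of $u$ holds an edge, move that edge down to the empty slot
\STATE remove the top slot of $u$
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness and Runtime Analysis.}
Here the values $d(\cdot)$ stay fixed until line~6, and at each test in line~2 the unique empty slot belongs to $u$.

\begin{lemma}\label{lem:delete}
{\sf Delete} preserves Invariant~\ref{inv}, flips at most $\Delta$ edges, and takes $O(\Delta)$ time.
\end{lemma}

\begin{proof}
The edge found in line~2 has level $d(u)+1$ in a slot of $w$.
By Observation~\ref{obs}(b), we have $d(w)\ge d(u)+1$, and so line~3 preserves the invariant.
When the loop ends, every edge entering $u$ has level at most $d(u)$, and therefore still obeys the invariant after $d(u)$ drops by one.
By Observation~\ref{obs}(c), lines~5 and~6 raise the level of no edge.
So the invariant holds.

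Each iteration flips one edge, takes $O(1)$ time, and moves to a vertex with larger $d(\cdot)$.
These values lie between $1$ and $\Delta+1$, so there are at most $\Delta$ iterations.
Locating the deleted edge, by scanning the stacks of its two endpoints, takes $O(\Delta)$ time, and so does line~6.
\end{proof}

\subsection{Conclusion}

Lemmas~\ref{lem:insert} and~\ref{lem:delete}, together with Theorem~\ref{thm:degree}, prove the following.

\begin{theorem}\label{thm:main}
For every $\gamma\in\{1,2,\dots\}\cup\{\infty\}$, Algorithms~\ref{alg:insert} and~\ref{alg:delete} deterministically maintain an orientation of a fully dynamic $n$-vertex graph $G$ in linear space, with the following guarantees:
\begin{itemize}[noitemsep,topsep=2pt]
\item After each update, $\Delta<\beta\cdot\alpha(G)+\log_\beta n$ for every $\beta>1$ with $\beta\cdot\alpha(G)\le\gamma$.
\item Each insertion takes $O(\min\{\gamma,\Delta\}\cdot\Delta)$ time.
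\item Each deletion takes $O(\Delta)$ time.
\item Each update flips at most $\Delta$ edges.
\end{itemize}
\end{theorem}

Taking $\gamma=\lceil\beta\alpha\rceil$ gives the main result, with insertion time $O(\beta\alpha\Delta)$.
Taking $\gamma=\infty$ requires no knowledge of the arboricity, and gives $\Delta\le\inf_{\beta>1}\{\beta\cdot\alpha(G)+\log_\beta n\}$ with insertion time $O(\Delta^2)$.
This completes the proof of both results.
We end with two remarks on how they are worded in~\cite{KKPS14}.

\medskip\noindent{\bf Remark (the infimum over $\beta$).}
Theorem~4.8 of~\cite{KKPS14} writes the out-degree bound as an infimum over $\beta$, while $\beta$ also appears in the insertion time.
Choosing the best $\beta$ for $\alpha$ attains this infimum at all times, even as $\alpha(G)$ varies.
Indeed, differentiation shows that $a\beta+\log_\beta n$ is minimized at the unique $\beta_a>1$ with $a\beta_a\ln^2\beta_a=\ln n$.
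As $a$ grows, $\beta_a$ decreases, and so $a\beta_a=\ln n/\ln^2\beta_a$ increases.
Thus $\gamma=\lceil\beta_\alpha\alpha\rceil$ is at least $\beta_{\alpha(G)}\alpha(G)$, and Theorem~\ref{thm:main} applies with $\beta=\beta_{\alpha(G)}$.

\medskip\noindent{\bf Remark (large arboricity).}
The introduction of~\cite{KKPS14} quotes the insertion time as $O(\beta\alpha\log n)$.
The bound proved there and here, $O(\beta\alpha\Delta)$, implies this when $\Delta=O(\log n)$.
For any $\alpha$ and $\beta\ge2$, a small change gives the quoted time, with $\alpha$ in place of $\alpha(G)$ in the out-degree bound.
Let $\gamma=\lceil\beta\alpha\rceil$, give all slots of $u$ level~$1$ while $d(u)<\gamma$, and leave the insertion loop as soon as $d(u)<\gamma-1$.
The invariant is still preserved: level~$1$ always obeys it, Observation~\ref{obs}(b,c) still holds, and all slots of $u$ are inspected before $d(u)$ rises to $\gamma$.
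The proof of Theorem~\ref{thm:degree} with $g=\gamma$ gives $\Delta\le\gamma-1+\log_\beta n$.
Insertion iterations occur only at distinct values $d(u)\ge\gamma-1$, so there are at most $1+\log_\beta n$ of them, each taking $O(\gamma)$ time.

\end{document}
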